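# Measuring the entropy and fixing the tolerance with the false nearest neighbors graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the graphical form of the false nearest neighbors (FNN) method, a deterministic signal is recognized from the sector occupied by the neighbor distances. We show that the opening of this sector obeys a sum rule. Let $\alpha$ be the largest polar angle seen from a delay vector. For every Sinai–Ruelle–Bowen measure and every observable that stably determines the state, the time average of $-\ln\cos\alpha$ tends to the sum $\Lambda$ of the positive Lyapunov exponents. The graph therefore separates regular motion, chaos and noise quantitatively. We also prove that, as the embedding dimension grows, the standard test with a fixed tolerance $R$ finds at most a fraction $2\Lambda/\ln(1+R^2)$ of false neighbors. This bound holds for every analytic observable of an analytic system, it needs no mixing, and the constant 2 is optimal.

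## I. INTRODUCTION

The analysis of a nonlinear time series usually begins with a reconstruction of the state from delayed measurements [1]. From the series $x(1),x(2),\dots$ one forms the vectors

$$\mathbf y(k)=[x(k),\dots,x(k+d-1)],\qquad k=1,\dots,N. \tag{1.1}$$

A common way to choose $d$ is the false nearest neighbors (FNN) method [2]. To two times $k$ and $l$ one assigns the distances

$$R_d=\|\mathbf y(k)-\mathbf y(l)\|,\qquad R_\Delta=|x(k+d)-x(l+d)|, \tag{1.2}$$

where the norm is Euclidean. The nearest neighbor $\mathbf y(l)$ of $\mathbf y(k)$ is called false if

$$R_\Delta>R\,R_d\qquad\text{or}\qquad R_d^2+R_\Delta^2>A^2R_A^2. \tag{1.3}$$

Here $R_A^2$ is the variance of the data, and $R,A>0$ are tolerances. We write $F(N,d,R)$ for the fraction of false neighbors. One increases $d$ until this fraction is acceptably small.

Aittokallio, Gyllenberg, Hietarinta, Kuusela and Multamäki [3] proposed plotting the points $(R_d,R_\Delta)$ instead of only counting them. They observed that clean deterministic data stay in a sector, whereas noise spreads the points up to the vertical axis. They explained the sector by assuming a smooth prediction function, which leaves its slope as an unknown constant of the system. Their criteria are qualitative. Other refinements of the test deal with noise [4,5], and it is understood that the tolerance must allow for the stretching caused by chaos [5].

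The strongest rigorous result that we know of is due to Śpiewak [6]. For a diffeomorphism of a compact $m$-dimensional manifold, a prevalent observable and $d>m$, he proves that

$$\lim_{R\to\infty}\limsup_{N\to\infty}F(N,d,R)=0. \tag{1.4}$$

He also covers $d=m$ for attractors of zero volume, and shows under rapid mixing that $F\to1$ when $d$ is below the dimension of the measure. These theorems give no value for the tolerance, although in practice it is fixed beforehand. They do not apply to a prescribed observable, to delay equations or to noisy data.

In this paper we determine the opening of the sector. Suitably averaged, it is independent of the observable and is given by the sum of the positive Lyapunov exponents (Theorem 1). We then replace (1.4) by an explicit and asymptotically sharp bound at a fixed tolerance, which also holds for every analytic observable of an analytic system (Theorem 2).

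The algebra behind both results has a history in linear theory. The Gram matrix used below appears in the analysis of noise amplification by Casdagli et al. [7]. Relations between its determinant and the unstable growth rates belong to the theory of Bode's integral [8], and the collapse of the Kalman filter onto the unstable and neutral directions is proved in [9]. Distance ratios of close pairs have been used as diagnostics in [10]. The usual estimates of entropy rest on correlation sums or fitted Jacobians [11]. What we add is the passage from the linear identity to the neighbor distances of a single nonlinear orbit.

## II. GRAPHICAL REPRESENTATION OF THE SECTOR ANGLE

Let $x(k)=g(T^kz)$, where $T$ advances the state by one sampling interval and $g$ is the observable. The state space is a separable Banach space, so that delay equations are included. A compact manifold is treated by embedding it in a Euclidean space. The initial state is typical for an ergodic invariant probability measure $\mu$ with compact support $\Gamma$, and $T$ and $g$ are $C^1$ near $\Gamma$. We assume that for some $r$ the derivative $DT^r$ is a compact operator on $\Gamma$, which is automatic in finite dimensions.

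Only finitely many Lyapunov exponents are then nonnegative. We denote by $\Lambda$ the sum of the positive ones, with multiplicity, and we put

$$\phi_d=(g,g\circ T,\dots,g\circ T^{d-1}),\qquad \psi(a)=\tfrac12\ln(1+a^2).$$

The nearest neighbor probes only one direction. To see the edge of the sector we plot, for each $k$, the points $(R_d,R_\Delta)$ of all $l\le N$ with $\varepsilon/2<R_d<\varepsilon$. Let $\alpha(k)$ be the largest polar angle among them, or zero if there are none. Unlike [3], we do not divide $R_d$ by $\sqrt d$. Our statistic is

$$K(N,d,\varepsilon)=-\frac1N\sum_{k=1}^N\ln\cos\alpha(k)=\frac1N\sum_{k=1}^N\psi(\tan\alpha(k)). \tag{2.1}$$

We need two conditions. The first says that the past measurements determine the present state in a stable way.

**(O)** There are constants $C$ and $0<\theta<1$ such that, for all $z,z'\in\Gamma$ and $n\ge1$,

$$\|T^nz-T^nz'\|\le C\big(\|\phi_n(z)-\phi_n(z')\|+\theta^n\big).$$

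This holds whenever some $\phi_{d_0}$ is a smooth embedding, as in Takens' theorem. It can also hold in infinite dimensions, as we shall see. The second condition says that $\Gamma$ extends along the unstable directions.

**(U)** For almost every backward orbit $(z_j)_{j\le0}$, and every solution of $v_{j+1}=DT(z_j)v_j$ in the unstable spaces, there are backward orbits $(z^t_j)_{j\le0}$ in $\Gamma$ with

$$\sum_{j\le0}\|z_j^t-z_j-tv_j\|^2=o(t^2),\qquad t\downarrow0.$$

Every Sinai–Ruelle–Bowen (SRB) measure of a $C^2$ diffeomorphism of a compact manifold satisfies (U) (see the Appendix). For these measures $\Lambda$ is the Kolmogorov–Sinai entropy [12].

**Theorem 1.** *Assume (O). Let $\varepsilon_d\to0$ and $\theta^d/\varepsilon_d\to0$. Allow each measurement an arbitrary error of size at most $\sigma_d$, where $\sigma_d\sqrt d/\varepsilon_d\to0$. Then, for almost every initial state,*

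$$\limsup_{d\to\infty}\limsup_{N\to\infty}K(N,d,\varepsilon_d)\le\Lambda. \tag{2.2}$$

*If (U) also holds, then*

$$\liminf_{d\to\infty}\liminf_{N\to\infty}K(N,d,\varepsilon_d)\ge\Lambda, \tag{2.3}$$

*so that $K$ converges to $\Lambda$.*

For clean data one may always take $\varepsilon_d=1/d$. No mixing is assumed, zero exponents are allowed, and the dimension of the attractor need not be known.

The reason for the sum rule can be seen in the linearized problem. Let $E$ be the whole tangent space, if it is finite dimensional, or the sum of the Oseledets spaces with nonnegative exponents. In the latter case $E$ may depend on the backward orbit, and averages are taken over orbits. Put $\ell_j=D(g\circ T^j)(z)$, and let $a_n(z)\in[0,\infty]$ be the infimum of the numbers $a\ge0$ for which

$$|\ell_nv|\le a\Big[\sum_{j<n}(\ell_jv)^2\Big]^{1/2}\quad\text{for all }v\in E. \tag{2.4}$$

Thus $a_n(z)$ is the slope of the sector for infinitesimally close neighbors of $z$.

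**Lemma.** *Let $\chi$ be bounded and nondecreasing on $[0,\infty]$, with $0\le\chi\le\psi$. Then $\int\chi(a_n)\,d\mu$ is nonincreasing in $n$, and its limit is at most $\Lambda$.*

*Proof.* Since $\ell_{j+1}(z)=\ell_j(Tz)DT(z)$, we have $a_{n+1}(z)\le a_n(Tz)$. This gives the monotonicity.

Fix a typical $z$. Choose a basis $e_i$ of $E$ whose growth rates are the Lyapunov exponents, and declare it orthonormal. Let $G_n=\sum_{j<n}\ell_j^{\mathsf T}\ell_j$. From some $n_0$ on, the range of $G_n$ is a fixed subspace $W$, which contains every $\ell_j^{\mathsf T}$. For $n\ge n_0$ we have $a_n^2=\ell_nG_n^{-1}\ell_n^{\mathsf T}$, with the inverse taken on $W$. The formula for a rank-one update gives

$$\det\nolimits_WG_{n+1}=(1+a_n^2)\det\nolimits_WG_n. \tag{2.5}$$

By Hadamard's inequality,

$$\det\nolimits_WG_n\le\det(I+G_n)\le\prod_i\Big[1+\sum_{j<n}(\ell_je_i)^2\Big]\le e^{2n\Lambda+o(n)}. \tag{2.6}$$

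Hence $\limsup_n n^{-1}\sum_{j=1}^n\chi(a_j(z))\le\Lambda$. As $\chi$ is bounded, Fatou's lemma bounds the Cesàro limit of the integrals by $\Lambda$. ∎

Each new coordinate thus multiplies the volume of the reconstruction by $1/\cos\alpha$, and this volume grows at most at the rate $\Lambda$. The Appendix transfers this fact to the finite distances in the data and proves the reverse inequality.

One consequence is that the sector of a chaotic system cannot be made narrow. Suppose that (O) and (U) hold, and that $R_\Delta\le LR_d$ for all pairs in some dimension $d$. The same bound then holds in all higher dimensions, since only earlier coordinates are added. So $K\le\psi(L)$, and (2.3) gives

$$L\ge\sqrt{e^{2\Lambda}-1}. \tag{2.7}$$

It is the sum of the positive exponents that limits the slope, and not just the largest one.

At scales below the noise amplitude the behavior is quite different.

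**Proposition.** *Let the measurement errors be identically distributed with support $[-\sigma,\sigma]$, and independent of each other and of the state. Then, almost surely, for all $d$ and all $\varepsilon<2\sigma$,*

$$\liminf_{N\to\infty}K(N,d,\varepsilon)\ge\ln(2\sigma/\varepsilon). \tag{2.8}$$

*If (O) holds and $\varepsilon,\theta^d\le\sigma$, then also $K\le\ln(\sigma/\varepsilon)+\frac12\ln d+C_1$, where $C_1$ depends only on $T$, $g$ and $\Gamma$.*

A graph of $K$ against $\ln(1/\varepsilon)$ therefore has a plateau of height $\Lambda$, followed by a ramp of average slope one. The position of the ramp gives $\sigma$ up to a factor of order $\sqrt d$. A similar crossover is familiar from the scale-dependent entropy [13].

We now return to the standard test (1.3), with one nearest neighbor and clean data. Here $T$ maps a finite-dimensional manifold into itself, and $E$ in (2.4) is the whole tangent space. Neither (O) nor (U) is needed.

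**Theorem 2.** *Assume one of the following:*

*(a) the manifold, the map $T$ and the observable $g$ are real analytic;*

*(b) for some $d_0$, the map $\phi_{d_0}$ is one-to-one on a set of full measure and has an injective derivative almost everywhere.*

*In case (a) there are $d_0$ and $L$ such that $R_\Delta\le LR_d$ for all pairs of states in $\Gamma$ and all $d\ge d_0$. In both cases, for all $R,A>0$, all $d\ge d_0$ and almost every initial state,*

$$\limsup_{N\to\infty}F(N,d,R)\le\mu\{a_d\ge R\}. \tag{2.9}$$

*The right side is nonincreasing in $d$, and*

$$\lim_{d\to\infty}\mu\{a_d\ge R\}\le\frac{2\Lambda}{\ln(1+R^2)}. \tag{2.10}$$

*The constant 2 cannot be lowered, even as a bound on $F$ itself.*

For a diffeomorphism of a compact $m$-dimensional manifold and a nonperiodic $\mu$, condition (b) holds with $d_0=m+1$ for a prevalent observable [14]. Then $a_d$ is finite almost everywhere, and letting $R\to\infty$ in (2.9) gives back (1.4) for such measures. The new content of (2.10) is that the tolerance can be chosen in advance. If a fraction $p$ of false neighbors is accepted, the algorithm stops on all sufficiently long series as soon as

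$$R>\sqrt{e^{2\Lambda/p}-1}. \tag{2.11}$$

When no exponent is positive, every tolerance will do.

We next consider the three systems studied in [3]. For the Hénon map, observed through its first coordinate, the state is a polynomial in the two preceding measurements. So (O) holds, and $K$ tends to the positive exponent for any SRB measure. Theorem 2(a) applies as well.

The Lorenz equations are analytic. Theorem 2(a) therefore proves that a sector exists for every sampling interval and for each of the three coordinates. This includes the third one, which cannot distinguish symmetric states and never gives an embedding. For the parameters of [3] the published value of the positive exponent is about $1.5$ [15]. With this value and the sampling interval $0.05$ we have $\Lambda\approx0.075$. For $R=15$ the right side of (2.10) is then below 3%, whichever analytic observable is used.

The Mackey–Glass equation

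$$\dot X(t)=\frac{0.2\,X(t-31.8)}{1+X(t-31.8)^{10}}-0.1\,X(t) \tag{2.12}$$

has the infinite-dimensional state space $C[-31.8,0]$. We take the sampling interval 2, as in [3]. Then $DT^{16}$ is compact, and (O) can be checked directly.

The derivative of $X/(1+X^{10})$ lies between $-81/40$ and $1$. The difference $u$ of two solutions on $\Gamma$ therefore satisfies

$$|\dot u(t)|\le0.1\,|u(t)|+0.405\,|u(t-31.8)|.$$

Let $\rho$ be the Euclidean norm of the samples of $u$ at $t=0,2,\dots,2n-2$. Let $m_i$ be the maximum of $|u|$ on $[33i,2n-2]$, and put $m_{-1}=\operatorname{diam}\Gamma$. Every time in $[0,2n-2]$ is within one unit of a sample, so $m_i\le\rho+0.505\,m_{i-1}$. Hence

$$m_i\le\rho/0.495+0.505^{\,i+1}\operatorname{diam}\Gamma. \tag{2.13}$$

The largest $i$ with $33i\le2n-33.8$ bounds the distance between the states at time $2n-2$. One more application of $T$ gives (O) with $\theta=0.505^{2/33}$, small $n$ being covered by enlarging $C$. Thus (2.2) holds for every compactly supported ergodic measure of (2.12), and (2.3) holds for those that satisfy (U).

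## III. CONCLUSIONS

We have shown that the opening of the sector in the FNN graph is governed by a dynamical invariant. The individual angles depend on the observable, but the average of $-\ln\cos\alpha$ does not in the limit. The same identity gives a tolerance for the standard test that depends only on $\Lambda$.

The results are asymptotic, with $N\to\infty$ taken first, and we report no numerical tests. We have not estimated how much data is needed, or how large $d$ must be before (2.10) is approached. Theorem 2 is restricted to finite dimensions, and it does not identify the smallest dimension at which the test stops.

For long series, large $d$ and an observable satisfying (O), the graph of $K$ is read as follows:

1. If no exponent is positive, $K$ is close to zero in the range $\sigma\sqrt d+\theta^d\ll\varepsilon\ll1$.
2. For a chaotic SRB measure, $K$ is close to the entropy in the same range.
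3. Independent measurement noise makes $K$ grow like $\ln(\sigma/\varepsilon)$ for $\varepsilon<\sigma$.

The tolerance of the standard test is chosen as follows:

1. Under the assumptions of Theorem 2, any $R$ satisfying (2.11) eventually brings the false fraction below $p$.
2. Under (O) and (U), no line of slope below $\sqrt{e^{2\Lambda}-1}$ bounds all pairs, in any dimension.

## APPENDIX

### 1. Proof of Theorem 1

Let $\Omega$ be the space of complete orbits $\omega=(z_j)$ in $\Gamma$, with the shift $S$. The measure $\mu$ lifts to an ergodic measure on $\Omega$, which we denote by the same letter. The multiplicative ergodic theorem [16] gives, for almost every $\omega$, a measurable invariant splitting $E^u\oplus E^0\oplus E^s$ with these properties:

- The first two spaces are finite dimensional, are mapped isomorphically by $DT$, and carry the positive and the zero exponents.
- Volumes in $E^u$ grow at the rate $\Lambda$, and backward solutions in $E^u$ decay exponentially.
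- The growth rates in the closed subspace $E^s$ are below a negative constant.

We take $E=E^u\oplus E^0$. For a backward solution $v_{j+1}=DT(z_j)v_j$ we write $u_j=Dg(z_j)v_j$.

For almost every $\omega$, all bounded backward solutions lie in $E$. Indeed, let $\Pi$ be the projection onto $E^s$. By the uniform boundedness principle, $\|DT^n(z_0)\Pi(\omega)\|\to0$ almost everywhere. By invariance, $\|DT^n(z_{-n})\Pi(S^{-n}\omega)\|\to0$ in measure, and hence almost everywhere along a subsequence. Applying this operator to the bounded vectors $v_{-n}$ gives $\Pi v_0=0$. The same holds at every index.

*Reduction to averages over $\mu$.* Write $\varepsilon=\varepsilon_d$. Given $\omega$ and $z'\in\Gamma$, put

$$z_j'=T^{d+j}z',\qquad \Delta_j=g(z'_j)-g(z_j),\qquad \rho^2=\sum_{j=-d}^{-1}\Delta_j^2.$$

Let $t_d^+(\omega)$ be the supremum of $|\Delta_0|/\rho$ over all $z'$ with $\varepsilon/4\le\rho\le2\varepsilon$. Let $t_d^-(\omega)$ be the supremum over $0.6\varepsilon<\rho<0.9\varepsilon$. An empty supremum is zero. Both functions depend only on $z_{-d}$. Since $g$ is Lipschitz on $\Gamma$ and $\theta^d/\varepsilon_d$ is bounded, (O) bounds them by a constant $L$ independent of $d$.

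Let $\kappa=\sigma_d\sqrt d/\varepsilon$, and take $d$ so large that $\kappa\le1/20$. The errors change each distance in (1.2) by at most $2\kappa\varepsilon$. So every pair used in $K$ is admissible for $t_d^+$, and every pair of orbit points admissible for $t_d^-$ is used in $K$. The ratios of these pairs change by at most $4\kappa(1+L)$. As $\psi$ is Lipschitz, Birkhoff's theorem gives

$$\limsup_NK\le\int\psi(t_d^+)\,d\mu+O(\kappa). \tag{A1}$$

For a lower bound, restrict the supremum in $t_d^-$ to the first $J$ points of the observed orbit. The result is a bounded lower semicontinuous function of the state. The empirical measures of the orbit converge weakly to $\mu$, so the lower limit of the time average of $\psi$ of this function is at least its integral. The orbit is dense in $\Gamma$ and the condition on $\rho$ is open, so these functions increase to $t_d^-$ as $J\to\infty$. Therefore

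$$\liminf_NK\ge\int\psi(t_d^-)\,d\mu-O(\kappa). \tag{A2}$$

*Upper bound.* Put $s(\omega)=\inf_na_n(S^{-n}\omega)$. We claim that $\limsup_dt_d^+\le s$ almost everywhere.

Take a sequence of dimensions along which the upper limit is attained. We may assume it is positive. Choose points $z'$ that attain $t_d^+$ to within $1/d$, and put $v_j^{(d)}=(z_j'-z_j)/\rho$. For each fixed $j\le0$, condition (O) with $n=d+j$ gives

$$\|v_j^{(d)}\|\le C+4C\theta^{d+j}/\varepsilon_d\to C.$$

Since $\rho\to0$, differentiability gives $v_j^{(d)}=DT^r(z_{j-r})v_{j-r}^{(d)}+o(1)$. The operator is compact, so a diagonal subsequence converges for every $j$.

The limit is a bounded backward solution, and hence lies in $E$. Along the subsequence $\Delta_j/\rho\to u_j$, so $\sum_{j<0}u_j^2\le1$. By (2.4), $|u_0|\le a_n(S^{-n}\omega)$ for every $n$. This proves the claim.

Now take $\chi(a)=\psi(\min\{a,L\})$. Fatou's lemma and the Lemma give

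$$\limsup_d\int\psi(t_d^+)\,d\mu\le\int\chi(s)\,d\mu\le\lim_n\int\chi(a_n)\,d\mu\le\Lambda.$$

Together with (A1) this proves (2.2).

*Lower bound.* We may assume $\Lambda>0$. On $E^u(\omega)$ define the quadratic form $P_\omega(v_0)=\sum_{j<0}u_j^2$. For the orbits in (U), put $\Delta_j^t=g(z_j^t)-g(z_j)$. Each $\Delta_j^t/t$ tends to $u_j$. These numbers are dominated by a constant times $\|z_j^t-z_j\|/t$, a sequence that converges in $\ell^2$. Hence

$$\sum_{j\le0}(\Delta_j^t/t-u_j)^2\to0. \tag{A3}$$

Letting $n\to\infty$ in (O) gives $\|z_0^t-z_0\|^2\le C^2\sum_{j<0}(\Delta^t_j)^2$. Dividing by $t^2$ and letting $t\downarrow0$, we obtain

$$\|v_0\|^2\le C^2P_\omega(v_0). \tag{A4}$$

So $P_\omega$ is positive definite, and $s^u(\omega)=\max\{|u_0|:P_\omega(v_0)=1\}$ is a bounded function. Take the maximizing vector and $t=3\varepsilon_d/4$. By (A3), $\rho/t\to1$ and $|\Delta_0|/\rho\to s^u$. Therefore

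$$\liminf_dt_d^-\ge s^u. \tag{A5}$$

It remains to average $\psi(s^u)$. Continue the solution forward, and consider on $E^u(\omega)$ the forms

$$Q_n(v_0)=P_{S^n\omega}(v_n)=P_\omega(v_0)+\sum_{j=0}^{n-1}u_j^2.$$

As in (2.5), $\det Q_{n+1}=[1+s^u(S^n\omega)^2]\det Q_n$. By (A4), $Q_n(v_0)\ge C^{-2}\|DT^nv_0\|^2$. The growth of unstable volumes then gives $\det Q_n\ge e^{2n\Lambda-o(n)}$. Birkhoff's theorem yields $\int\psi(s^u)\,d\mu\ge\Lambda$. Combining this with (A2), (A5) and Fatou's lemma proves (2.3). ∎

*Condition (U) for SRB measures.* The local unstable manifold $W$ of a typical point $z_0$ is tangent to $E^u$. For $z'\in W$ it satisfies $\|T^{-n}z'-T^{-n}z_0\|\le C(z_0)e^{-cn}\|z'-z_0\|$ with $c>0$ [12]. An SRB measure is absolutely continuous along these manifolds, so almost every $z_0$ is a density point of $\Gamma\cap W$ in $W$. We can therefore choose $z_0^t=z_0+tv_0+o(t)$ in $\Gamma\cap W$. Each term of the sum in (U) is then $o(t^2)$, and the exponential estimate allows dominated convergence.

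### 2. Proof of the Proposition

The noisy series is ergodic, because it is a factor of the product of an ergodic system with an independent sequence. The support of its vectors of length $d+1$ is a union of cubes of side $2\sigma$. From any point of such a cube we can move, within the cube, by slightly more than $\varepsilon/2$ in the first coordinate and by $\sigma$ in the last. So at every point of the support the supremum of $R_\Delta/R_d$ over $\varepsilon/2<R_d<\varepsilon$ is at least $2\sigma/\varepsilon$. The argument used for (A2) now gives (2.8).

For the upper bound, a measured distance $R_d<\varepsilon\le\sigma$ corresponds to a clean distance below $3\sigma\sqrt d$. By (O), the measured $R_\Delta$ is then at most a constant times $\sigma\sqrt d$. Dividing by $\varepsilon/2$ gives the result. ∎

### 3. Proof of Theorem 2

The monotonicity and (2.10) follow from the Lemma, with $\chi(a)=\psi(R)$ for $a\ge R$ and $\chi(a)=0$ otherwise.

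*The sector in case (a).* We use the ascending chain argument that Sontag applied to polynomial systems [17]. By Frisch's theorem [18], the ring of germs of real analytic functions along a compact cube is Noetherian. Cover $\Gamma\times\Gamma$ by the interiors of finitely many coordinate cubes, and put $\delta_j(z,z')=g(T^jz)-g(T^jz')$.

There is a $d_0$ such that, on each cube, every $\delta_n$ belongs to the ideal generated by $\delta_0,\dots,\delta_{d_0-1}$. The coefficients are bounded on the cubes. Hence there is an open set $U\supset\Gamma$ such that, for every $d\ge d_0$,

$$|\delta_d(z,z')|\le L_d\|\phi_d(z)-\phi_d(z')\|,\qquad z,z'\in U. \tag{A6}$$

Since $\Gamma$ is invariant, the constant $L=L_{d_0}$ serves on $\Gamma$ for all $d\ge d_0$.

*Smooth pieces.* Fix $d\ge d_0$, and write $\phi=\phi_d$. We construct countably many $C^1$ submanifolds $W_i\subset\mathbb R^d$, $C^1$ functions $f_i$ on them, and Borel sets $Y_i\subset W_i$, $i\ge1$. They have the following properties, for $z$ in a set of full measure:

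- (i) $\|\nabla f_i\|<R$ on $Y_i$;
- (ii) $\phi(z)\in Y_i$ implies $g(T^dz)=f_i(\phi(z))$;
- (iii) $a_d(z)<R$ implies $\phi(z)\in\bigcup_iY_i$.

In case (b), let $Z$ be a Borel set of full measure on which $\phi$ is one-to-one and has an injective derivative. Cover it by countably many open sets $M_i$ on which $\phi$ is an embedding. Take

$$W_i=\phi(M_i),\qquad f_i=g\circ T^d\circ(\phi|_{M_i})^{-1},\qquad Y_i=\phi(Z\cap M_i\cap\{a_d<R\}).$$

The gradient of $f_i$ at $\phi(z)$ has norm $a_d(z)$, and the three properties follow.

In case (a), (A6) defines a function $f$ on $\phi(U)$ with $g\circ T^d=f\circ\phi$. The set $U$ is a countable union of analytic submanifolds $M_i$, each mapped submersively onto a submanifold $W_i$. This follows by induction on the dimension. On a connected analytic manifold, the constant rank theorem handles the open set where the rank of $\phi$ is maximal. The remainder lies locally in the zero set of a nonzero analytic function $w$. That zero set is covered by the countably many hypersurfaces $\{\partial^\beta w=0,\ \nabla\partial^\beta w\ne0\}$, to which the induction applies.

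A submersion has local sections, so $f_i=f|_{W_i}$ is smooth. For $z\in M_i$, every tangent vector of $W_i$ at $\phi(z)$ has the form $D\phi(z)v$, and the derivative of $f_i$ along it is $\ell_dv$. Thus $\|\nabla f_i(\phi(z))\|\le a_d(z)$, and we can take $Y_i=\{y\in W_i:\|\nabla f_i(y)\|<R\}$.

*Counting false neighbors.* A constant series has no false neighbors, so we assume that $R_A$ has a positive limit. Make the $Y_i$ disjoint, and let $Y_0$ be the complement of their union. Let $\nu$ be the image of $\mu$ under $\phi$. By (iii), $\nu(Y_0)\le\mu\{a_d\ge R\}$.

Given $\eta>0$, choose finitely many compact sets $H_i\subset Y_i$, $i\ge0$, whose union $H$ has $\nu(H)>1-\eta$. Then choose $\rho>0$ smaller than the distances between these sets. By (i) and compactness we can also arrange that, for $i\ge1$,

$$|f_i(y)-f_i(y')|\le R\|y-y'\|\quad\text{if }y,y'\in H_i,\ \|y-y'\|<\rho.$$

Finally, we require $\rho^2(1+R^2)<A^2\lim R_A^2$.

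If $R_d=0$, then $R_\Delta=0$ in both cases, and the neighbor is true. By (ii), for large $N$ it is also true if $\mathbf y(k)\in H\setminus H_0$, its neighbor is in $H$, and $R_d<\rho$. A false neighbor therefore requires one of four events.

1. The vector $\mathbf y(k)$ is in $Y_0$. This has limiting frequency $\nu(Y_0)$.
2. The vector $\mathbf y(k)$ is outside $H$. This has limiting frequency below $\eta$.
3. The nearest neighbor distance is at least $\rho$. The vectors concerned are $\rho$-separated in a bounded set, so their number is bounded independently of $N$.
4. The nearest neighbor distance is positive, and the neighbor is outside $H$.

For the last event we use Stone's cone argument [19]. Suppose that two vectors have the same nearest neighbor, at positive distances. They are at least as far from each other as either is from that neighbor, so they subtend an angle of at least $60^\circ$ there. A given index is therefore the neighbor of at most $3^d$ such vectors. The fourth event thus has upper frequency at most $3^d\eta$.

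Altogether, $\limsup_NF\le\mu\{a_d\ge R\}+(1+3^d)\eta$. Letting $\eta\to0$ proves (2.9).

*Sharpness.* Take integers $b\ge2$ and $n\ge1$, and let $C_b$ be the Chebyshev polynomial defined by $C_b(\cos t)=\cos bt$. On $\mathbb R\times\{0,\dots,n-1\}$ put

$$T(u,i)=(u,i+1)\quad(i<n-1),\qquad T(u,n-1)=(C_b(u),0).$$

Let $g(u,0)=u$, and $g(u,i)=3i$ for $i>0$. This system is analytic. Take $u=\cos t$ with $t$ uniform on $[0,\pi]$, and $i$ uniform. The resulting measure is ergodic, with $\Lambda=(\ln b)/n$.

Consider the fraction $1/n$ of times $k$ at which $x(k+d)$ has phase $i=0$. For large $N$ the nearest neighbor has the same phase. The delay vector has $q=\lfloor d/n\rfloor$ nonconstant entries.

If $q=0$, then $R_d=0<R_\Delta$ almost surely, and the neighbor is false. If $q\ge1$, the entries are $\cos b^jt$ for $j<q$, and the target is $\cos b^qt$. As $N\to\infty$, uniformly for $t$ in compact subsets of $(0,\pi)$,

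$$\frac{R_\Delta}{R_d}\to\frac{b^q|\sin b^qt|}{\big(\sum_{j<q}b^{2j}\sin^2b^jt\big)^{1/2}}\ge\sqrt{b^2-1}\,|\sin b^qt|.$$

Hence, for $R<\sqrt{b^2-1}$ and in every dimension $d$,

$$\liminf_NF\ge\frac1n\Big[1-\frac2\pi\arcsin\frac R{\sqrt{b^2-1}}\Big].$$

Take $b=\lceil R\ln R\rceil$ and let $R\to\infty$. The right side becomes $(1-o(1))\,2\Lambda/\ln(1+R^2)$, uniformly in $n$. The constant 2 is therefore optimal, however small the bound itself may be. ∎
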